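\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}
\def\Sn{\mathbb S^n}
\def\Hy{\mathbb H}
\def\Hb{\overline{\mathbb H}}
\def\e{\epsilon}
\def\W{\mathcal W}
\def\T{\mathcal T}
\def\E{\mathcal E}

\begin{document}

\title{A priori estimates for the fractional Yamabe problem on Poincar\'e--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider conformal metrics of constant fractional curvature of order $2\gamma\in(0,2)$ on the conformal infinity $M^n$ of a Poincar\'e--Einstein manifold. For manifolds of positive type other than hyperbolic space, we show that these metrics form a compact set whenever $n<16+2\gamma$. The same holds in every dimension if $M$ is locally conformally flat, or if its Weyl tensor and the derivative of that tensor have no common zero.
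\end{abstract}

\section{Introduction}

Let $(X,g)$ be a connected Poincar\'e--Einstein manifold of dimension $n+1\geq3$, so that $g$ is conformally compact and $\mathrm{Ric}_g=-ng$. Let $(M,[h])$ be its conformal infinity, which we take to be smooth, and let $W_h$ be the Weyl tensor of $h$. Fix $0<\gamma<1$ and write $P_\gamma$ for the fractional conformal Laplacian of Graham and Zworski \cite{GZ}. This paper concerns the smooth positive solutions of
\begin{equation}\label{eq:main}
P_\gamma u=u^{p-\tau}\quad\text{on }M,\qquad p=\frac{n+2\gamma}{n-2\gamma},\quad 0\leq\tau<p-1.
\end{equation}
When $\tau=0$, the equation says that $u^{4/(n-2\gamma)}h$ has constant fractional curvature. Finding such a metric is the fractional Yamabe problem of Gonz\'alez and Qing \cite{GQ}; see \cite{KMW1,MN1} for further existence results.

For the classical Yamabe equation, which corresponds to $\gamma=1$, Schoen asked whether the full set of solutions is compact on every manifold not conformal to the round sphere. After work that includes \cite{LZ,Ma}, the answer was shown to be positive for $n\leq24$ by Khuri, Marques and Schoen \cite{KMS} (given the positive mass theorem), and negative for $n\geq25$ in \cite{Br,BM}. Higher integer orders are treated in \cite{LX,GKW}, and orders $\gamma\geq1$ on certain locally conformally flat manifolds in \cite{QR}. We address Schoen's question for $0<\gamma<1$.

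We say that $X$ is of \emph{positive type} if the spectrum of $-\Delta_g$ lies strictly above $n^2/4-\gamma^2$ and $P_\gamma$ is a positive operator. These are the usual hypotheses in the subject. By \cite{Le,GuQ} they hold for all $\gamma\in(0,1)$ when $[h]$ has positive Yamabe invariant.

\begin{theorem}\label{thm:main}
Let $0<\gamma<1$ and $n\geq2$, and let $(X^{n+1},g)$ be a Poincar\'e--Einstein manifold of positive type which is not isometric to hyperbolic space. Assume one of the following:
\begin{itemize}
\item[(i)] $n<16+2\gamma$;
\item[(ii)] $(M,h)$ is locally conformally flat;
\item[(iii)] $|W_h|+|\nabla W_h|>0$ everywhere on $M$.
\end{itemize}
Then, given $\tau_0<p-1$, there is $C=C(X,g,h,\gamma,\tau_0)$ such that every positive solution of \eqref{eq:main} with $0\leq\tau\leq\tau_0$ satisfies
$$C^{-1}\leq u\leq C\qquad\text{and}\qquad\|u\|_{C^2(M)}\leq C.$$
\end{theorem}

Hyperbolic space has to be excluded because of its non-compact isometry group. We do not claim that the bound in (i) is optimal; the case $\gamma=1$ suggests a critical dimension close to $24$. The restriction comes only from the elementary Lemma \ref{lem:sum}.

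The closest earlier result is due to Kim, Musso and Wei \cite{KMW3}. They prove compactness, under conditions on the dimension and the scalar curvature, for asymptotically hyperbolic manifolds whose boundary has nowhere vanishing second fundamental form. This excludes all Poincar\'e--Einstein manifolds. In \cite[Remark 1.2(5)]{KMW3} they predict compactness for umbilic boundaries with nowhere vanishing Weyl tensor in sufficiently high dimension. They also predict it for locally conformally flat or two-dimensional boundaries, under an assumption on the Green's function (compare \cite[Conjecture 1.6]{KMW1}). For Einstein metrics, Theorem \ref{thm:main} confirms these predictions with no assumption on the Green's function, and for $n\leq16$ it needs no condition on $W_h$. Blow-up examples on asymptotically hyperbolic manifolds of dimension $n\geq24$ or $25$ are given in \cite{KMW2}. For $\gamma=1/2$, equation \eqref{eq:main} is a case of Escobar's scalar-flat problem, whose critical dimensions are the subject of \cite{GKMW}, and we claim no novelty for that value. For the other $\gamma\in(0,1)$ we know of no earlier compactness theorem for \eqref{eq:main} on Poincar\'e--Einstein manifolds.

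Our starting point is the work of Almaraz and Wang \cite{AW} on the Escobar problem with negative scalar curvature. They model blow-up on geodesic balls of hyperbolic space, identify the kernel of the linearized equation with the coordinate functions of the hyperboloid, and exclude blow-up by a Pohozaev sign restriction. They name two obstacles in higher dimensions: the correction term of the bubble and the expansion of the Green's function. Here the bubble is a radial function on hyperbolic space, and we transplant it along the geodesic balls of $X$ itself. Wang and Zhou \cite{WZ}, following \cite{DJ,LQS}, used the same function to compare volumes and observed that it is a subsolution. Its error is a non-negative measure, \emph{quadratic} in the Weyl tensor. Thus no correction term is needed, and only the leading term of the Green's function enters.

Two further steps complete the argument. First, convexity of $u\mapsto u^p$ makes the nonlinear error non-negative too. This lets us work at the highest bubble alone, in the integral formulation used in \cite{LX}, without studying isolated simple blow-up points. Second, we must prove that a quadratic form analogous to that of \cite{KMS} is positive. We expand it in tensor harmonics on the geodesic spheres. It becomes tridiagonal, and its sign can be found by hand.

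Section \ref{sec:pre} describes the model. Section \ref{sec:balls} introduces the transplanted bubbles and attaches one to a blow-up sequence. The limit of the error and the Pohozaev identity are obtained in Section \ref{sec:est}, and the sign restriction in Section \ref{sec:sign}. They are combined in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\noindent\textbf{Notation.} We put
$$a=\tfrac n2-\gamma,\qquad b=\tfrac n2+\gamma,\qquad\text{so that }p=b/a.$$
We fix a defining function $y$ with $g=y^{-2}(dy^2+h_y)$ on a collar of $M$ and $h_0=h$. We set $\bar g=y^2g$ and denote by $d$ and $\bar d$ the distances of $g$ and $\bar g$. Integrals over $M$ refer to the volume element $d\sigma$ of $h$. Weyl tensors are covariant $4$-tensors. We pass to subsequences without changing notation.

\medskip
By \cite{CDLS,FG}, $h_y$ has a polyhomogeneous expansion. Its terms of order less than $n$ are even in $y$ and locally determined by $h$. Logarithms occur only for even $n\geq4$, starting with $y^n\log y$. Hence $\bar g\in C^{n-1}\cap C^3$ and $\partial_yh_y=O(y)$. The Weyl tensor $\overline W$ of $\bar g$ restricts to $W_h$ on $TM$ when $n\geq4$. If $h$ is locally conformally flat, then $\overline W=O(y^{n-2})$.

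For functions $F,V$, one of which has compact support in $X$,
\begin{align*}
\int_X\big(\langle\nabla(y^aF),\nabla(y^aV)\rangle_g&-ab\,y^{2a}FV\big)dv_g\\
&=\int_Xy^{1-2\gamma}\big(\langle\nabla F,\nabla V\rangle_{\bar g}+eFV\big)dv_{\bar g}
\end{align*}
with a bounded function $e$. The right-hand side defines a form $\E(F,V)$ on $H=W^{1,2}(X,y^{1-2\gamma}dv_{\bar g})$, which is coercive when $X$ is of positive type \cite[Section 2.1]{KMW3}. By \cite{CG}, up to a positive constant factor, $P_\gamma u=f$ means that $u$ is the trace of the solution $F\in H$ of
\begin{equation}\label{eq:weak}
\E(F,V)=\int_MfV\qquad\text{for all }V\in H.
\end{equation}

\begin{lemma}\label{lem:green}
For $f\in L^\infty(M)$, the solution of \eqref{eq:weak} is continuous on $\overline X$ and has the form $Gf(z)=\int_MG(z,\eta)f(\eta)\,d\sigma(\eta)$, with $G$ symmetric on $M\times M$. The function $\bar d(z,\eta)^{2a}G(z,\eta)$ is positive and continuous on $\overline X\times M$, and equals a constant $c_0(n,\gamma)$ on the diagonal.
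\end{lemma}

\begin{proof}
For existence and positivity see \cite[Proposition 1.5]{KMW1}, and for the behaviour at the pole see \cite[Appendix B]{KMW3} and \cite{MN2}. We recall why this behaviour is uniform. After even reflection across $M$, the equation has an $A_2$ weight. So H\"older estimates and the bound $G\leq C\bar d^{-2a}$ hold with uniform constants \cite{FKS,FJK}. If $\bar d(z_i,\eta_i)\to0$, rescale $G(\cdot,\eta_i)$ by this distance. Any limit solves the flat Neumann problem away from the origin, has unit flux, and is bounded by $C|z|^{-2a}$. It is $c_0|z|^{-2a}$ by B\^ocher's theorem.
\end{proof}

For a finite measure $\nu$ on $\overline X$ we write $G^*\nu(\eta)=\int G(z,\eta)\,d\nu(z)$, a function in $L^1(M)$.

\subsection{The model solutions in hyperbolic space}

Let $\Hy=\{z=(x,y):x\in\R^n,\ y>0\}$, with the metric $y^{-2}(dy^2+|dx|^2)$. Its compactification $\Hb$ is the closed half-space together with a point $\infty$. We write $B_R^+=\{|z|<R,\ y\geq0\}$. Let $(r,\theta)$ be geodesic polar coordinates about $o=(0,1)$, where $\theta=(\theta_0,\dots,\theta_n)\in\Sn$ and $\theta_0$ is the upward component. Thus $(\cosh r,\theta\sinh r)$ are the coordinates of the hyperboloid model. On $\partial\Hb\cong\Sn$ we have $\theta_0=(|x|^2-1)/(|x|^2+1)$.

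Let $G_0(z,x')=c_0|z-x'|^{-2a}$ and $U(x)=(1+|x|^2)^{-a}$. There is $\kappa>0$ such that $U=G_0(\kappa U^p)$ on $\R^n$ \cite{Lieb}, and we extend $U$ to $\Hy$ by this formula. We need the following Liouville theorem \cite{CLO,Li}: if $1<p'\leq p$ and $v>0$ is a bounded solution of $v=G_0(\kappa v^{p'})$ on $\R^n$, then $p'=p$ and $v=\e^{-a}U((x-x_0)/\e)$ for some $\e>0$ and $x_0\in\R^n$.

\medskip
\noindent\textbf{Agreement.} Multiplying $u$ by a constant, which is bounded above and below for $0\leq\tau\leq\tau_0$, we write \eqref{eq:main} as
\begin{equation}\label{eq:int}
u=G(\kappa u^{p-\tau})\quad\text{on }M.
\end{equation}

The measure $U^{p+1}dx$ is a multiple of the volume of $\Sn$, and
$$\frac{y(1+|x'|^2)}{|z-x'|^2}=(\cosh r-\theta\cdot\theta'\sinh r)^{-1}.$$
Hence $y^aU=\Phi(r)$ is radial. It solves $\Phi''+n\coth r\,\Phi'+ab\,\Phi=0$. The Dirichlet and Neumann data of $U$ determine the expansion
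\begin{equation}\label{eq:Phi}
\Phi(r)=e^{-ar}-\frac{\kappa}{2\gamma}e^{-br}+O(e^{-(a+2)r}),
\end{equation}
which may be differentiated. Moreover,
\begin{equation}\label{eq:Phi'}
0<-\Phi'/\Phi<a\tanh r\qquad\text{for }r>0.
\end{equation}
Indeed, $(\Phi'\sinh^nr)'<0$ gives the first inequality. The function $w=-\Phi'/\Phi$ solves $w'=w^2-nw\coth r+ab$, with $w'(0)=ab/(n+1)<a$. At a first point where $w=a\tanh r$ we would have $w'=-a^2\cosh^{-2}r<0$, which is impossible.

\subsection{The linearized equation}

For $z\in\Hb$ define a probability measure on $\R^n$ by
$$\pi(z)=\frac{\kappa\,G_0(z,x)U(x)^p}{U(z)}\,dx\quad(z\neq\infty),\qquad\pi(\infty)=\frac{U^p\,dx}{\int U^p}.$$
Splitting the domain according to whether $|z-x|\geq(1+|z|)/4$, one finds
\begin{equation}\label{eq:tail}
\int_{|x|>R}|z-x|^{-2a}|x|^{-2b}dx\leq CR^{-2\gamma}(1+|z|)^{-2a}\qquad(R\geq1).
\end{equation}
Consequently $z\mapsto\pi(z)$ is continuous on $\Hb$ for the total variation norm $\|\cdot\|$. We also define
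$$\Theta=(\Theta_0,\dots,\Theta_n)=\frac{|\Phi'(r)|}{a\Phi(r)}\,\theta .$$
This map is continuous on $\Hb$ and equals $\theta$ on the boundary. In particular, $\Theta_0(\infty)=1$.

\begin{lemma}\label{lem:lin}
Let $m$ be a finite absolutely continuous signed measure on $\R^n$, and let $\nu$ be a finite measure on $\Hb$. Suppose that
\begin{equation}\label{eq:lin}
m=\int_{\Hb}\pi(z)\,d(pm+\nu)(z).
\end{equation}
Then $\int\Theta\,d\nu=0$. If $\nu=0$, then $m=(c\cdot\theta)U^{p+1}dx$ for some $c\in\R^{n+1}$.
\end{lemma}

\begin{proof}
For $o'\in\Hy$, the function $U_{o'}=y^{-a}\Phi(d_{\Hy}(o',\cdot))$ comes from $U$ by translation and scaling, so $U_{o'}=G_0(\kappa U_{o'}^p)$. Its derivative with respect to $o'$ at $o$ is $a\Theta U$. Differentiating the equation gives $p\int\theta\,d\pi(z)=\Theta(z)$. The first claim follows by integrating $\theta$ against \eqref{eq:lin}.

For $z\in\Sn$, the measure $\pi(z)$ is a constant multiple of $|z-\theta|^{-2a}d\theta$. By the Funk--Hecke formula, this kernel acts on harmonics of degree $k$ by $\prod_{j=0}^{k-1}\frac{a+j}{b+j}$. That number is $1/p$ only for $k=1$, which proves the second claim (compare \cite{DDS}).
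\end{proof}

\section{Geodesic balls and blow-up points}\label{sec:balls}

We start with a standard estimate for the distance.

\begin{lemma}\label{lem:dist}
If $z,z'\in X$ have heights $y,y'$, then
$$\Big|d(z,z')-\log\frac{(\bar d(z,z')+y+y')^2}{yy'}\Big|\leq C.$$
\end{lemma}

\begin{proof}
For the upper bound, rise to the height $\bar d+y+y'$, move horizontally and descend. If that height is outside the collar, pass through a fixed point of $X$ instead.

A path that leaves the collar has length at least $-\log(yy')-C$. On a path in the collar with maximal height $Y$, the speed is at least $(1-y^2/Y^2)^{1/2}|\dot y|/y+|\dot x|/Y$. Its length is therefore at least $\log(Y^2/yy')+C^{-1}d_h(x,x')/Y-C$. Since $Y\geq\max(y,y')$, the lower bound follows.
\end{proof}

\begin{definition}
For $q\in X$ put $r_q=d(q,\cdot)$. The \emph{bubble} centred at $q$ and its \emph{defect} are
$$U_q=y^{-a}\Phi(r_q),\qquad\mu_q=(\Delta_g+ab)\Phi(r_q)=|\Phi'(r_q)|\,(n\coth r_q-\Delta_gr_q).$$
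\end{definition}

Here the Laplacian is taken in the sense of distributions, with functions identified with measures through $dv_g$. By Laplacian comparison, $\mu_q$ is a non-negative measure.

\begin{proposition}\label{prop:bubble}
The function $U_q$ is continuous on $\overline X$, the measure $y^a\mu_q$ is finite, and
$$U_q=G(\kappa U_q^p)-G^*(y^a\mu_q)\quad\text{a.e. on }M.$$
\end{proposition}

\begin{proof}
For fixed $q$, one has $y\,\partial_yr_q=-1+O(y^2)$ almost everywhere near $M$ (\cite{DJ,LQS}; see \cite[Section 3]{WZ}). Since $|\nabla r_q|_g=1$, the function $r_q+\log y$ is Lipschitz for $\bar g$. By \eqref{eq:Phi}, $U_q$ is continuous on $\overline X$ and belongs to $H$, and
$$y^{1-2\gamma}\partial_yU_q=-y^{-b}(\Phi'+a\Phi)(r_q)+O(y^{2-2\gamma})\longrightarrow-\kappa U_q^p$$
uniformly as $y\to0$. Let $V\in H$ be continuous on $\overline X$ and smooth in $X$. Test the definition of $\mu_q$ with $y^aV$ times a cut-off in $y$, and let the cut-off increase to $1$. This gives
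$$\E(U_q,V)=\int_M\kappa U_q^pV-\int_Xy^aV\,d\mu_q .$$
Take first $V=1$, using monotone convergence, and then $V=Gf$ with $f\in L^\infty(M)$ arbitrary.
\end{proof}

\noindent\textbf{Agreement.} Given $\xi_i\to\xi$ in $M$ and $\e_i\to0$, we use the coordinates $\psi_i(x,y)=(\exp_{\xi_i}(\e_ix),\e_iy)$ and write $\hat v=\e_i^a\,v\circ\psi_i$ for a function $v$. Then $\psi_i^*g=y^{-2}(dy^2+h_i)$, where $h_i\to|dx|^2$ in $C^2$ on each $B_R^+$. Given a convergent sequence $o_i$ in $\Hy$, we set $q_i=\psi_i(o_i)$ and abbreviate $r_{q_i},U_{q_i},\mu_{q_i}$ to $r_i,U_i,\mu_i$.

\medskip
Lemma \ref{lem:dist} shows that
\begin{equation}\label{eq:size}
C^{-1}\leq\e_i^{-a}\big(\e_i+\bar d(z,\xi_i)\big)^{2a}\,U_i(z)\leq C\quad\text{on }\overline X .
\end{equation}

\begin{lemma}\label{lem:local}
Suppose $o_i\to o'\in\Hy$. For each $R$ there is $R'$ such that, for large $i$, the cut locus of $q_i$ misses $B_R^+$ and the minimizing geodesics from $q_i$ to $B_R^+$ stay in $B_{R'}^+$. Moreover, $\hat U_i\to U_{o'}$ uniformly on $B_R^+$.
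\end{lemma}

\begin{proof}
If $d(q_i,z')+d(z',z)=d(q_i,z)$, then Lemma \ref{lem:dist} gives $\bar d(q_i,z')\leq C(\bar d(q_i,z)+\e_i)$. This provides $R'$. Interpolate between $h_i$ and $|dx|^2$ on $B^+_{2R'}\setminus B_{R'}^+$. We obtain complete metrics on $\Hy$ whose curvature tends uniformly to $-1$. By the Cartan--Hadamard theorem, the geodesics in question are unique, have no conjugate points, and minimize for the new metrics too. The new metrics lie between two hyperbolic metrics $y^{-2}(dy^2+(1\pm o(1))|dx|^2)$. Hence $r_i-d_{\Hy}(o',\cdot)\to0$ uniformly on $B_R^+$, and \eqref{eq:Phi'} gives the last claim.
\end{proof}

The next lemma takes the place of a positive mass theorem. Its proof is a familiar argument with Busemann functions; compare \cite{CaG}.

\begin{lemma}\label{lem:mass}
If $X$ is not isometric to $\Hy$, then $\liminf\e_i^{-2a}\int_X\Phi(r_i)\,d\mu_i>0$.
\end{lemma}

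\begin{proof}
Suppose that the limit inferior is zero. By Lemma \ref{lem:dist}, we may assume that $r_i+\log\e_i$ converges locally uniformly to a function $B$. On compact sets, $\Phi(r_i)|\Phi'(r_i)|$ is comparable to $\e_i^{2a}$. So $n\coth r_i-\Delta_gr_i\to0$ locally as measures, and $\Delta_gB=n$. Thus $B$ is smooth, and $|\nabla B|=1$ because $B$ is a limit of normalized distance functions.

Bochner's formula gives $|\nabla^2B|^2=n$, which forces $\nabla^2B=g-dB^2$. Therefore $g=dt^2+e^{2t}g_N$ on $\R\times N$, with $N$ complete. Now let $t\to-\infty$. As $X$ has bounded curvature, $N$ is flat. As $X$ has positive injectivity radius, $N$ is simply connected. Hence $X=\Hy$.
\end{proof}

Let now $u_i$ solve \eqref{eq:int} with $\tau=\tau_i\in[0,\tau_0]$, and suppose that $u_i(\xi_i)=\max u_i\to\infty$. Define
$$\e_i=u_i(\xi_i)^{-\frac{p-1-\tau_i}{2\gamma}},\qquad v_i=\e_i^{-a}\,u_i/u_i(\xi_i).$$
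Then $\e_i\to0$ and
\begin{equation}\label{eq:vi}
v_i=G\big(\kappa v_i^p(\e_i^av_i)^{-\tau_i}\big),\qquad0<\e_i^av_i\leq1.
\end{equation}
Fix a continuous, compactly supported function $\chi\geq0$ on $\R^n$, not identically zero.

\begin{proposition}\label{prop:profile}
Along a subsequence, $\tau_i\to0$ and $\hat v_i\to U$ locally uniformly on $\R^n$. One can choose $o_i\to o$ so that
\begin{equation}\label{eq:orth}
\int_{\R^n}\chi\,U^p\,(\hat v_i-\hat U_i)\,\theta\,dx=0.
\end{equation}
\end{proposition}

\begin{proof}
Assume that $p-\tau_i\to p'$ and that $\hat v_i^{\,p-\tau_i}$ has a weak-$*$ limit $f$ in $L^\infty_{loc}$. Split the integral in \eqref{eq:vi} at $|x|=R$. By Lemma \ref{lem:green}, the rescaled inner part converges locally uniformly to $G_0(\kappa f1_{|x|<R})$. On a fixed compact set, the ratio of the outer part to its value at $0$ tends to $1$ as $i\to\infty$ and then $R\to\infty$. Hence a subsequence of $\hat v_i$ converges locally uniformly to a function
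$$v=G_0(\kappa v^{p'})+c,\qquad c\geq0,\quad v\leq v(0)=1.$$
The integral would diverge if $c>0$. So $c=0$, and the Liouville theorem gives $p'=p$ and $v=U$.

Regard the left-hand side of \eqref{eq:orth} as a continuous function of the centre $o_i$. By Lemma \ref{lem:local}, it converges uniformly near $o$ to $o'\mapsto\int\chi U^p(U-U_{o'})\theta$. This map vanishes at $o$, and its derivative there is the invertible matrix $-a\int\chi U^{p+1}\theta\otimes\theta$. Brouwer degree provides zeros $o_i\to o$.
\end{proof}

\section{Blow-up estimates}\label{sec:est}

\noindent\textbf{Agreement.} In this section the hypotheses of Theorem \ref{thm:main} hold, and $v_i$, $\e_i$, $o_i$ are as in Proposition \ref{prop:profile}.

\subsection{The limit of the defect}

\begin{definition}
A \emph{Weyl field} is a smooth trace-free tensor $\W$ on $\Hy$ which has the symmetries of a curvature tensor and satisfies the second Bianchi identity. Using parallel transport along the geodesics from $o$, we attach to it the symmetric tensors
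$$E=\W(\partial_r,\cdot,\partial_r,\cdot),\qquad S(r,\theta)=-\frac1{\sinh^2r}\int_0^rE(t,\theta)\sinh^2t\,dt$$
and the measure
$$\mu_\W=\frac{\Phi(r)|\Phi'(r)|}{\sinh^2r}\Big(\int_0^r|S(t,\theta)|^2\sinh^2t\,dt\Big)dv_{\Hy}.$$
We say that $\W$ has \emph{degree at most $d$} if the components of $y^2\W$ in the coordinates $(x,y)$ are polynomials of degree at most $d$.
\end{definition}

\begin{lemma}\label{lem:inj}
If $E\equiv0$, then $\W=0$. In particular, $\mu_\W\neq0$ whenever $\W\neq0$.
\end{lemma}

\begin{proof}
Use radially parallel orthonormal frames, with $j,k,l,m$ tangent to the geodesic spheres. If $E\equiv0$, the Bianchi identities give $(\partial_r+3\coth r)\W_{rjkl}=0$. These components are bounded at $r=0$, so they vanish. The second Bianchi identity then gives $(\partial_r+2\coth r)\W_{jklm}=0$, and the remaining components vanish for the same reason.
\end{proof}

The Weyl tensor of $\psi_i^*g$ is $y^{-2}\overline W_i$, where $\overline W_i$ has components $\e_i^2\overline W(\e_iz)$. We choose an integer $d$ as follows. In cases (i) and (ii), let $d=\lfloor a\rfloor-2$. In case (iii) we may assume $n\geq17$, and we let $d=1$. If $d\geq0$, then $n\geq5$ and $d\leq n-4$, so that $\overline W\in C^{d+1}$. Let $\mathcal P_i$ be the Taylor polynomial of degree $d$ of $\overline W_i$ at the origin, with $\mathcal P_i=0$ if $d<0$. Using any fixed norm on polynomials, put
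$$\delta_i=|\mathcal P_i|+\e_i^a .$$
We claim that
\begin{equation}\label{eq:taylor}
\overline W_i=\mathcal P_i+o(\delta_i)\quad\text{uniformly on each }B_R^+.
\end{equation}
In cases (i) and (ii) the remainder is $o(\e_i^a)$. In case (iii) it is $O(\e_i^4)$, while $|\mathcal P_i|\geq C^{-1}\e_i^3$.

We may assume that $\mathcal P_i/\delta_i\to\mathcal P$. The Bianchi identity passes to the limit in the sense of distributions, so $\W=y^{-2}\mathcal P$ is a Weyl field. It has degree at most $d\leq5$ in case (i), it is zero in case (ii), and it has degree at most $1$ in case (iii).

\begin{proposition}\label{prop:defect}
On each $B_R^+$, the measures $\delta_i^{-2}\Phi(r_i)\mu_i$ converge to $\mu_\W$ in total variation. Moreover, $\int_X\Phi(r_i)\,d\mu_i\geq C^{-1}\delta_i^2$ for large $i$.
\end{proposition}

\begin{proof}
Consider a minimizing geodesic from $q_i$ to $B_R^+$, with arclength $t$. By Lemma \ref{lem:local}, $r_i$ is smooth along it for $t>0$. Write the shape operator of the distance spheres as $\coth t\cdot\mathrm{Id}+S_i$, and the Jacobi operator as $-\mathrm{Id}+E_i$. Then $E_i$ is the radial part of the Weyl tensor, it is trace-free, and
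$$S_i'+2\coth t\,S_i+S_i^2=-E_i .$$
Taking the trace and integrating, we get
\begin{equation}\label{eq:ray}
n\coth r_i-\Delta_gr_i=\frac1{\sinh^2r_i}\int_0^{r_i}|S_i|^2\sinh^2t\,dt .
\end{equation}
On $B_{R'}^+$ the functions $y$ and $e^{-r_i}$ are comparable. So \eqref{eq:taylor} gives $|E_i|\leq C\delta_ie^{-2t}$. The tensor $F_i=S_i\sinh^2t$ solves
$$F_i'=-E_i\sinh^2t-F_i^2\sinh^{-2}t .$$
Since $\delta_i\to0$, a continuity argument yields $|F_i|\leq C\delta_i\min(t^3,t)$. The geodesics and their parallel frames converge to the hyperbolic ones, so $S_i/\delta_i\to S$.

By \eqref{eq:ray}, the densities of our measures converge pointwise. Also, the right-hand side of \eqref{eq:ray} is at most $C\delta_i^2y^2$. Hence the measures are dominated on $B_R^+$ by $Cy^{1-2\gamma}dx\,dy$, which is finite as $\gamma<1$. This proves the first claim.

If $\W\neq0$, the second claim follows from the first and Lemma \ref{lem:inj}. If $\W=0$, then $\delta_i/\e_i^a\to1$ and it follows from Lemma \ref{lem:mass}.
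\end{proof}

\subsection{The Pohozaev identity}

Let $\phi_i=v_i-U_i$ on $M$. By Proposition \ref{prop:bubble} and \eqref{eq:vi},
\begin{equation}\label{eq:phi}
\phi_i=G(p\kappa U_i^{p-1}\phi_i)+G^*\nu_i,
\end{equation}
where
\begin{equation}\label{eq:nu}
\nu_i=\kappa\big(v_i^p-U_i^p-pU_i^{p-1}\phi_i\big)d\sigma+\kappa v_i^p\big((\e_i^av_i)^{-\tau_i}-1\big)d\sigma+y^a\mu_i .
\end{equation}
\emph{Each of these three measures is non-negative}: the first by convexity, the second by \eqref{eq:vi}, and the third by Laplacian comparison. Put
$$\widetilde U_i=G(\kappa U_i^p),\qquad N_i=\int_M\kappa U_i^p|\phi_i|+\int_{\overline X}\widetilde U_i\,d\nu_i .$$
The proof of \eqref{eq:tail} applies equally on $M$, with distances divided by $\e_i$. Together with \eqref{eq:size} and Lemmas \ref{lem:green} and \ref{lem:local}, it gives
\begin{equation}\label{eq:tilde}
C^{-1}\leq\widetilde U_i/U_i\leq C\ \text{ on }\overline X,\qquad\widetilde U_i/U_i\to1\ \text{ uniformly on each }B_R^+.
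\end{equation}
In particular, $N_i\geq C^{-1}\delta_i^2>0$ by Proposition \ref{prop:defect}.

We transport measures from $\overline X$ to $\Hb$ by the map $\Psi_i$ which equals $\psi_i^{-1}$ on a coordinate half-ball about $\xi_i$ of fixed small radius, and equals $\infty$ elsewhere.

\begin{proposition}\label{prop:poho}
Along a subsequence, $N_i^{-1}\widetilde U_i\nu_i$ converges weakly on $\Hb$ to a non-negative measure $\nu\neq0$, and
\begin{equation}\label{eq:poho}
\int_{\Hb}\Theta\,d\nu=0.
\end{equation}
\end{proposition}

\begin{proof}
For $z\in\overline X$, consider the probability measure $\pi_i(z)=\widetilde U_i(z)^{-1}\kappa\,G(z,\cdot)U_i^p\,d\sigma$. We claim that, after transport,
\begin{equation}\label{eq:pi}
\sup_{z\in\overline X}\|\pi_i(z)-\pi(\Psi_i(z))\|\to0 .
\end{equation}
It suffices to consider sequences with $\Psi_i(z_i)\to z\in\Hb$. By \eqref{eq:tail}, \eqref{eq:size} and \eqref{eq:tilde}, the mass of $\pi_i(z_i)$ outside $\{|x|\leq R\}$ is at most $CR^{-2\gamma}$. On $\{|x|\leq R\}$ we use Lemmas \ref{lem:green} and \ref{lem:local}. If $z\neq\infty$, then $\e_i^{2a}G(z_i,\psi_i(\cdot))\to G_0(z,\cdot)$ in $L^1$ there. If $z=\infty$, then $G(z_i,\psi_i(\cdot))/G(z_i,\xi_i)\to1$ uniformly there. In both cases $\pi_i(z_i)\to\pi(z)$, which proves \eqref{eq:pi}.

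Set $m_i=N_i^{-1}\kappa U_i^p\phi_i\,d\sigma$. Multiplying \eqref{eq:phi} by $N_i^{-1}\kappa U_i^p$ gives
$$m_i=\int\pi_i(z)\,d\zeta_i(z),\qquad\zeta_i=p\,\frac{\widetilde U_i}{U_i}\,m_i+N_i^{-1}\widetilde U_i\nu_i .$$
The $\zeta_i$ are bounded in total variation, so we may assume that they converge weakly on $\Hb$, and likewise $N_i^{-1}\widetilde U_i\nu_i\to\nu$. The norm-continuous map $\pi$ is a uniform limit of finite sums of continuous functions times fixed measures. Together with \eqref{eq:pi}, this shows that $m_i$ converges \emph{in total variation} to an absolutely continuous measure $m$. By \eqref{eq:tilde}, $\zeta_i\to pm+\nu$. Therefore \eqref{eq:lin} holds, and $\|m\|+\nu(\Hb)=1$.

Lemma \ref{lem:lin} now gives \eqref{eq:poho}. If $\nu$ were zero, that lemma would give $m=(c\cdot\theta)U^{p+1}dx$. But \eqref{eq:orth} implies $\int\chi\theta\,dm=0$, so $c=0$. This contradicts $\|m\|+\nu(\Hb)=1$.
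\end{proof}

\section{The Pohozaev sign restriction}\label{sec:sign}

This section takes place entirely in $\Hy$, and we assume $n\geq5$.

\begin{theorem}\label{thm:sign}
Let $\W\neq0$ be a Weyl field of degree at most $d\leq n-4$ such that $\mu_\W$ is finite. Suppose either that $d\leq1$, or that $d\leq5$ and $n\leq17$. Then
$$\int_{\Hy}\Theta_0\,d\mu_\W>0.$$
\end{theorem}

We prove this at the end of the section, after four lemmas. They use the following classical facts (see \cite{Hi,GW}). Put $\lambda_\ell=\ell(\ell+n-1)$.
\begin{itemize}
\item The trace-free, divergence-free symmetric $2$-tensors on $\Sn$ form an orthogonal sum of spaces $\T_\ell$, $\ell\geq2$, on which $\nabla^*\nabla=\lambda_\ell-2$. The space $\T_\ell$ is the irreducible $O(n+1)$-module with Young diagram $(\ell,2)$.
\item Under $O(n)$, the space $\T_\ell$ splits into the modules $(j,s)$ with $2\leq j\leq\ell$ and $0\leq s\leq2$, each occurring once.
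\item Tensoring with the standard module adds or removes one box of a diagram.
\end{itemize}
We write $\Pi_\ell$ for the orthogonal projection onto $\T_\ell$.

Let $\varphi_\ell$, $\ell\geq1$, be the solution of
$$\varphi_\ell''+n\coth r\,\varphi_\ell'-\lambda_\ell\sinh^{-2}r\,\varphi_\ell=0,\qquad\varphi_\ell(0)=0,\quad\varphi_\ell(\infty)=1.$$
It satisfies $0<\varphi_\ell'=O(e^{-2r})$ for $r>0$. Finally, let $D$ be the Lie derivative along the Killing field $x\cdot\partial_x+y\partial_y=\theta_0\partial_r+\coth r\,\nabla^{\Sn}\theta_0$.

\begin{lemma}\label{lem:modes}
For every Weyl field $\W$ there are unique $T_\ell\in\T_\ell$ such that $S=\frac12\sum_\ell\varphi_\ell'(r)T_\ell$. The corresponding tensors for $D\W$ are
\begin{equation}\label{eq:D}
(\ell+n)\,\Pi_\ell(\theta_0T_{\ell+1})-(\ell-1)\,\Pi_\ell(\theta_0T_{\ell-1}),\qquad\text{where }T_1=0.
\end{equation}
\end{lemma}

\begin{proof}
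For $T\in\T_\ell$, the metric $dr^2+\sinh^2r\,(g_{\Sn}+t\varphi_\ell T)$ is Einstein to first order in $t$. The derivative of its Weyl tensor at $t=0$ is therefore a Weyl field $\W_T$. By the Riccati equation, its tensor $S$ is the variation of the shape operator, namely $\frac12\varphi_\ell'T$.

For a general Weyl field, the Bianchi identity gives $\operatorname{div}\W=0$ and $\Delta\W=-2n\W$. The first equation shows that the trace-free tensor $E$ is divergence-free on each geodesic sphere. Since $V=\cosh r$ satisfies $\nabla^2V=Vg_{\Hy}$, the tensor $E\sinh^2r=\W(\nabla V,\cdot,\nabla V,\cdot)$ is an eigentensor of $\Delta$ with eigenvalue $2-2n$. Its component $f(r)\in\T_\ell$ thus solves
$$f''+n\coth r\,f'-\lambda_\ell\sinh^{-2}r\,f+2(n-2)f=0.$$
The indicial roots at $0$ are $\ell$ and $1-n-\ell$. So the scalar solutions bounded at $0$ form a line, and $f$ comes from exactly one $\W_{T_\ell}$. By Lemma \ref{lem:inj}, $\sum\W_{T_\ell}$ is the isotypic expansion of $\W$ under $O(n+1)$. It converges in $C^\infty_{loc}$, so it remains to compute $D\W_T$.

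The field $D\W_T$ is $O(n+1)$-finite, and hence equals $\W_{T'}$ for a finite sum $T'$. After conformal compactification, the tangential part of $\W_T$ at infinity is the linearized Weyl tensor of $\Sn$ in the direction $T$. That operator is conformally covariant when $T$ is viewed as an endomorphism. It annihilates trivial deformations and is injective on trace-free, divergence-free tensors. So $\mathfrak{so}(n+1,1)$ acts on the fields $\W_T$ as it does on trace-free symmetric endomorphisms of $T\Sn$ modulo trivial deformations. In particular, $T'$ is the divergence-free part of
$$\nabla_{\nabla\theta_0}T=\tfrac12\big(\Delta(\theta_0T)-\theta_0\Delta T+n\theta_0T\big).$$
Its component in $\T_k$ is $\frac12(\lambda_\ell-\lambda_k+n)\Pi_k(\theta_0T)$. This vanishes unless $k=\ell\pm1$. The coefficient is $-\ell$ for $k=\ell+1$ and $\ell+n-1$ for $k=\ell-1$, which gives \eqref{eq:D}.
\end{proof}

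\begin{lemma}\label{lem:blocks}
Let $\W\neq0$ have degree at most $d\leq n-4$. Then the sequence $\int_{\Sn}\theta_0\langle T_\ell,T_{\ell+1}\rangle$ is a finite non-empty sum of sequences of the form
$$w_\ell\,R(\lambda_\ell)R(\lambda_{\ell+1})\qquad(\ell\geq j),$$
extended by zero for $\ell<j$. Here $j\geq2$, $R\neq0$ is a real polynomial of degree at most $d/2$, and the numbers $w_\ell>0$ satisfy
\begin{equation}\label{eq:ratio}
\frac{w_{\ell+1}}{w_\ell}\geq\rho_\ell:=\frac{\ell(\ell+1)(\ell+n+2)}{(\ell-1)(\ell+n)(\ell+n+1)} .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the matrix of $D$.} Let $O(n)$ act on $x$. Fix a type $(j,s)$ and a vector from an orthonormal basis of that module. Let $e_\ell\in\T_\ell$, $\ell\geq j$, be its images under equivariant isometric embeddings. By Schur's lemma,
$$\Pi_{\ell+1}(\theta_0e_\ell)=c_\ell e_{\ell+1},\qquad\Pi_\ell(\theta_0e_{\ell+1})=c_\ell e_\ell .$$
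We choose signs so that $c_\ell\geq0$, and put $c_{j-1}=0$. By \eqref{eq:D}, $D$ acts on the coefficients $t_\ell=\int\langle T_\ell,e_\ell\rangle$ by
\begin{equation}\label{eq:Dt}
(Dt)_\ell=(\ell+n)c_\ell t_{\ell+1}-(\ell-1)c_{\ell-1}t_{\ell-1}.
\end{equation}
The sequence in the statement is the sum of $c_\ell t_\ell t_{\ell+1}$ over all types and basis vectors.

We find $c_\ell$ by the usual computation with Casimir operators (compare \cite{BOO}). Those of $\mathfrak{so}(n)$, $\mathfrak{so}(n+1)$ and $\mathfrak{so}(n+1,1)$ act on $e_\ell$ by
$$\Omega_0=j(j+n-2)+s(s+n-4),\qquad\Omega_1=\lambda_\ell+2(n-1),\qquad\Omega_2=2n.$$
The last value is the one for tensors of spin two and conformal weight zero. Choose rotations $J_k$ and boosts $K_k$, $1\leq k\leq n$, with $[D,J_k]=K_k$ and $[D,K_k]=J_k$. Then $\Omega_1=\Omega_0-\sum J_k^2$ and $\Omega_2=\Omega_1+D^2+\sum K_k^2$. It follows that
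$$[D,[D,\Omega_1]]=-2\sum(J_k^2+K_k^2)=4\Omega_1-2\Omega_0-2\Omega_2+2D^2 .$$
With $A_\ell=\ell(\ell+n)c_\ell^2$, the diagonal entries of this identity read
$$(2\ell+n+1)A_\ell-(2\ell+n-3)A_{\ell-1}=2\lambda_\ell+2n-4-\Omega_0 .$$
The solution with $A_{j-1}=0$ is $A_\ell=\alpha_\ell\beta_{\ell+1}$, where
$$\alpha_\ell=\frac{(\ell+j+n-1)(\ell+2-s)}{2\ell+n-1},\qquad\beta_\ell=\frac{(\ell-j)(\ell+s+n-3)}{2\ell+n-1}.$$
In particular, $c_\ell>0$ for $\ell\geq j$. So an eigenvector of \eqref{eq:Dt} is determined up to a factor by its eigenvalue.

\emph{Step 2: eigenvectors.} Define $f_j=1$ and $(\ell+n)c_\ell f_{\ell+1}=\alpha_\ell f_\ell$, and write $t_\ell=f_\ell R_\ell$. Then \eqref{eq:Dt} becomes
$$(DR)_\ell=\alpha_\ell R_{\ell+1}-\beta_\ell R_{\ell-1},\qquad\text{with }\alpha_\ell-\beta_\ell=k_0:=j+2-s\geq2 .$$
The substitution $\ell\mapsto1-n-\ell$ fixes $\lambda_\ell$, exchanges $\lambda_{\ell+1}$ with $\lambda_{\ell-1}$, and exchanges $\alpha_\ell$ with $-\beta_\ell$. Hence $D$ preserves the polynomials in $\lambda_\ell$ of degree $q$, and it multiplies their leading coefficient by $k_0+2q$. The eigenvector with eigenvalue $k_0+2q$ is therefore such a polynomial.

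\emph{Step 3: the eigenvalues that occur.} Dilations preserve Weyl fields. So $\W$ is a sum of Weyl fields $y^{-2}\mathcal P$ with $\mathcal P$ homogeneous of degree $k-2\leq d$. Such a field is an eigenvector of $D$ with eigenvalue $k$.

We claim that $\mathcal P$ is determined by its horizontal components at $y=0$. Let $y^m\mathcal P^{(m)}(x)$ be its lowest non-zero term in $y$. In Euclidean coordinates, $\operatorname{div}\W=0$ reads $\partial^A(y^{2-n}\mathcal P_{ABCD})=0$. Since $m<n-2$, all components of $\mathcal P^{(m)}$ with a vertical index vanish. The last equation in the proof of Lemma \ref{lem:inj}, taken along horospheres, then gives at leading order
$$(-y\partial_y+2)(y^{m+2}\mathcal P^{(m)})=0.$$
Hence $m=0$, which proves the claim.

Consequently, the type $(j,s)$ can occur in $\mathcal P$ only if it occurs in $(\R^n)^{\otimes(k-2)}\otimes(2,2)$. Counting boxes, $k-2$ must exceed $(j-2)+(2-s)$ by a non-negative even integer $2q$. That is, $k=k_0+2q$, and $q\leq d/2$. By Step 2, $t_\ell=f_\ell R(\lambda_\ell)$ with $\deg R\leq d/2$. Only finitely many types occur, and at least one does by Lemma \ref{lem:inj}.

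\emph{Step 4: the weights.} Put $w_\ell=c_\ell f_\ell f_{\ell+1}$. Then $(\ell+n)w_\ell=\alpha_\ell f_\ell^2$ and $\ell w_\ell=\beta_{\ell+1}f_{\ell+1}^2$. Therefore
$$\frac{w_{\ell+1}}{w_\ell}=\frac{\ell\,(\ell+j+n)(\ell+3-s)}{(\ell+n+1)(\ell+1-j)(\ell+s+n-2)} .$$
This is smallest for $j=s=2$, where it equals $\rho_\ell$.
\end{proof}

The dependence on $\gamma$ is confined to the quantities
$$\omega(t)=\sinh^2t\int_t^\infty\Phi'(r)^2\sinh^{n-2}r\,dr,\qquad I_\ell=\int_0^\infty\omega\,\varphi_\ell'\varphi_{\ell+1}'\,dt .$$
They are finite and positive, and $\omega=O(e^{2\gamma t})$.

\begin{lemma}\label{lem:I}
The sequence $I_\ell$ is non-decreasing.
\end{lemma}

\begin{proof}
The function $F=(\Phi')^2\sinh^nr$ is increasing, since \eqref{eq:Phi'} gives
$$F'/F=2ab\,\Phi/|\Phi'|-n\coth r>2\gamma\coth r .$$
Now $\omega(t)$ is the product of $(1-e^{-2t})/2$ and the average of $F$ over $(t,\infty)$ with respect to $\sinh^{-2}r\,dr$. So $\omega$ is increasing.

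Apply $D$ to the harmonic functions $\varphi_\ell(r)Y(\theta)$, where $Y$ is a spherical harmonic of degree $\ell$. The results are again harmonic, and their components of degree $\ell\pm1$ yield
$$\varphi_{\ell+1}=\varphi_\ell\coth r-\frac{\varphi_\ell'}{\ell},\qquad\varphi_{\ell-1}=\varphi_\ell\coth r+\frac{\varphi_\ell'}{\ell+n-1}.$$
Subtracting these relations and integrating by parts, we find
$$I_\ell-I_{\ell-1}=\frac12\Big(\frac1\ell+\frac1{\ell+n-1}\Big)\int_0^\infty\omega'(\varphi_\ell')^2\,dt\geq0 .$$
\end{proof}

\begin{lemma}\label{lem:sum}
Let $n\leq17$ and $j\geq2$, and let $w_\ell>0$, $\ell\geq j$, satisfy \eqref{eq:ratio}. If $R\neq0$ is a real polynomial of degree at most $2$, then
$$\sum_{\ell\geq j}w_\ell R(\lambda_\ell)R(\lambda_{\ell+1})>0,$$
provided that the series converges.
\end{lemma}

\begin{proof}
The probability weights $\frac23\,3^{-\ell}$, $\ell\geq0$, have first four moments $\frac12$, $1$, $\frac{11}4$, $10$. For $P(\ell)=x_0+x_1\ell+x_2\ell(\ell-1)$, this gives
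$$\frac23\sum_{\ell\geq0}3^{-\ell}P(\ell)P(\ell+1)=(x_0+x_1+x_2)^2+\frac12(x_1+4x_2)^2\geq0 .$$
By translation, every tail of this series is non-negative. If $P\neq0$, the distant tails are positive. Summation by parts then shows that
\begin{equation}\label{eq:third}
\sum_{\ell\geq L}m_\ell P(\ell)P(\ell+1)>0\quad\text{if }m_{\ell+1}>\tfrac13m_\ell>0\text{ for all }\ell\geq L,
\end{equation}
whenever $P\neq0$ has degree at most $2$ and the series converges.

If $R$ has no real root, the lemma is clear. Otherwise all its roots are real. A negative root $\lambda$ contributes the positive increasing factor $\lambda_\ell-\lambda$. A non-negative root can be written as $t(t+n-1)$ with $t\geq0$, and it contributes $(\ell-t)(\ell+t+n-1)$. Thus, up to a constant factor, $R(\lambda_\ell)=P(\ell)Q(\ell)$. Here $P$ is the product of the factors $\ell-t$, and $Q$ is a product of positive increasing factors. Put $m_\ell=w_\ell Q(\ell)Q(\ell+1)$, so that
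$$m_{\ell+1}/m_\ell\geq\rho_\ell\,Q(\ell+2)/Q(\ell).$$

The number $\rho_\ell$ decreases with $n$. For $n=17$ we have $\rho_2=\frac{63}{190}$, $\rho_3=\frac{11}{35}$, $\rho_4=\frac{230}{693}$, and
$$\rho_\ell=\frac{\ell+2+2/(\ell-1)}{\ell+16+2/(\ell+19)}>\frac{\ell+2}{\ell+16}\geq\frac13\qquad(\ell\geq5).$$
Suppose first that $P$ has no root in $[0,5]$. Then the terms with $\ell\leq4$ are positive, and \eqref{eq:third} applies with $L=\max(j,5)$. Suppose next that $P$ has a root $t\in[0,5]$. For $\ell\leq4$,
$$\frac{m_{\ell+1}}{m_\ell}\geq\frac{11}{35}\cdot\frac{\ell+t+n+1}{\ell+t+n-1}\geq\frac{11}{35}\cdot\frac{27}{25}>\frac13 ,$$
and \eqref{eq:third} applies with $L=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
By Fubini's theorem and Lemma \ref{lem:modes},
$$\frac14\sum_\ell\|T_\ell\|_{L^2}^2\int_0^\infty\omega(\varphi_\ell')^2\,dt=\int\frac{|\Phi'|}{\Phi}\,d\mu_\W<\infty .$$
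With the Cauchy--Schwarz inequality, this justifies the computation
$$a\int\Theta_0\,d\mu_\W=\int_0^\infty\omega(t)\int_{\Sn}\theta_0|S(t,\theta)|^2\,d\theta\,dt=\frac12\sum_\ell I_\ell\int_{\Sn}\theta_0\langle T_\ell,T_{\ell+1}\rangle .$$
It also shows that Lemma \ref{lem:blocks} splits the last sum into absolutely convergent series
$$\sum_{\ell\geq j}I_\ell w_\ell R(\lambda_\ell)R(\lambda_{\ell+1}).$$
If $d\leq1$, then $R$ is constant and each series is positive. If $d\leq5$, then $\deg R\leq2$. By Lemma \ref{lem:I}, the weights $I_\ell w_\ell$ still satisfy \eqref{eq:ratio}. So for $n\leq17$ each series is positive by Lemma \ref{lem:sum}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the solutions are not uniformly bounded above. Proposition \ref{prop:profile} and Section \ref{sec:est} then provide a Weyl field $\W$ and a non-negative measure $\nu\neq0$ satisfying \eqref{eq:poho}. We identify $\nu$ away from $\infty$ by examining the three terms of \eqref{eq:nu} on a fixed $B_R^+$, using \eqref{eq:tilde}.

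On this set $\phi_i/U_i\to0$ uniformly. So the first term is $o(1)\,U_i^{p-1}|\phi_i|\,d\sigma$, and its product with $\widetilde U_i$ has mass $o(N_i)$.

The product of the second term with $\widetilde U_i$ is
$$\tau_i\big(\kappa U^{p+1}\log(1/U)+o(1)\big)dx .$$
Its mass is at most $N_i$, so $\tau_i/N_i$ is bounded. We may assume $\tau_i/N_i\to c_1\geq0$.

The product of the third term with $\widetilde U_i$ is $\delta_i^2(\mu_\W+o(1))$, by Proposition \ref{prop:defect}. Since $\delta_i^2\leq CN_i$, we may assume $\delta_i^2/N_i\to c_2\geq0$.

We conclude that
$$\nu=c_1\kappa\,U^{p+1}\log(1/U)\,dx+c_2\,\mu_\W+c_3\,\delta_\infty,$$
where $c_3\geq0$ and $\delta_\infty$ is the unit mass at $\infty$. Each summand is either zero or has positive integral against $\Theta_0$. For the first, this holds because $U^{p+1}dx$ is a multiple of the volume of $\Sn$ and $\log(1/U)=a\log\frac2{1-\theta_0}$ increases with $\theta_0$. For the second it is Theorem \ref{thm:sign}, which applies because $\mu_\W$ is finite if $c_2>0$. For the third, recall that $\Theta_0(\infty)=1$. Since $\nu\neq0$, we obtain $\int\Theta_0\,d\nu>0$, contrary to \eqref{eq:poho}. Hence $u\leq C$.

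Equation \eqref{eq:int} gives $\max u\leq C(\max u)^{p-\tau}$, so $\max u\geq C^{-1}$. Fix $k>n/(2\gamma)$. Lemma \ref{lem:green}, H\"older's inequality and the upper bound give
$$C^{-1}\leq\max u\leq C\|u^{p-\tau}\|_{L^k(M)}\leq C\Big(\int_Mu^{p-\tau}\Big)^{1/k}\leq C(\min u)^{1/k}.$$
This is the lower bound. The $C^2$ estimate now follows from the regularity theory for the extension problem \eqref{eq:weak}; see \cite[Appendix A]{KMW3}.
\end{proof}

\end{document}
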